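\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathrm d}
\newcommand{\Rc}{\mathring R}
\newcommand{\db}{\bar\partial}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotically complex hyperbolic Einstein metrics\\ as limits of Poincar\'e--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a non-degenerate asymptotically complex hyperbolic Einstein metric, with contact form $\theta$ and Levi metric $\gamma$ at infinity. We prove that for all large $T$ the conformal class of $\gamma+T^2\theta^2$ has a Poincar\'e--Einstein filling, and that these fillings converge to $g$. In particular, the Cheng--Yau metric of every strictly pseudoconvex domain in a Stein manifold is a limit of Poincar\'e--Einstein metrics. The main step is a Liouville theorem on a model space joining complex to real hyperbolic geometry. In dimension four the model is anti-self-dual, and the Liouville theorem comes from the positivity of the Hessian when $R_+<0$, which underlies the rigidity theorem of Fine, Krasnov and Singer.
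\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Complete Einstein metrics modelled on real hyperbolic space have a conformal structure at infinity. Those modelled on complex hyperbolic space, such as the K\"ahler--Einstein metrics of Cheng and Yau \cite{CY}, have a CR structure there. A CR structure is a limit of conformal structures, obtained by stretching the direction transverse to the contact planes. One can ask if the same holds for the fillings: is an Einstein metric of the second kind a limit of Einstein metrics of the first kind? This article shows that it is, provided the metric is non-degenerate.

Throughout, $X$ is the interior of a compact connected manifold of dimension $2k+2\geq4$, with boundary $Y$. We put
\[
n=2k+1,\qquad \lambda=2k+4,\qquad \kappa=\sqrt{\lambda/n}
\]
and normalise Einstein metrics by $\Ric=-\lambda g$. Real hyperbolic space then has curvature $-\kappa^2$. Let $\theta$ be a contact form on $Y$ and $J$ an almost complex structure on $\ker\theta$ for which $\gamma=\frac12\diff\theta(\cdot,J\cdot)$ is symmetric and positive. We extend $\gamma$ by zero on the Reeb field.

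\begin{definition}~
\begin{enumerate}
\item A metric $g$ on $X$ is \emph{asymptotically complex hyperbolic} (ACH), with infinity $(\theta,\gamma)$, if on a collar $[0,\infty)\times Y$ it differs from
\[
g_c=\diff r^2+e^{4r}\theta^2+e^{2r}\gamma
\]
by a tensor which is $O(e^{-\delta r})$, along with all its covariant derivatives, for some $\delta>0$.
\item An Einstein metric $g$ is \emph{Poincar\'e--Einstein} if, for a defining function $\rho$ of $Y$, $\rho^2g$ extends to a $C^2$ metric on $\overline X$ whose restriction to $Y$ is smooth. The class of this restriction is the \emph{conformal infinity}.
\item A complete Einstein metric is \emph{non-degenerate} if the linearised Einstein operator $L=\nabla^*\nabla-2\Rc$, on symmetric 2-tensors, has no $L^2$ kernel. Here $\Rc h_{ab}=R_{acbd}h^{cd}$ and $\Rc g=\Ric$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $g$ be a non-degenerate ACH Einstein metric on $X$, with infinity $(\theta,\gamma)$. For all sufficiently large $T$ there is a non-degenerate Poincar\'e--Einstein metric $g_T$ on $X$ with conformal infinity $[\gamma+T^2\theta^2]$. The metrics $g_T$ have uniformly bounded curvature, and converge smoothly to $g$ on compact sets as $T\to\infty$.
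\end{theorem}

Any contact form for the given co-oriented contact structure may be used, since a rescaling of $\theta$ is absorbed by a change of $r$. The hypothesis holds in the two cases of most interest. On an oriented 4-manifold, write $R_\pm$ for the diagonal blocks of the curvature operator on $\Lambda^\pm$.

\begin{proposition}\label{nondeg}
The following ACH Einstein metrics are non-degenerate, so that Theorem~\ref{main} applies to them.
\begin{enumerate}
\item Those on oriented 4-manifolds with $R_+<0$ or $R_-<0$. This includes the anti-self-dual ones.
\item The Cheng--Yau metric of any smoothly bounded, relatively compact, strictly pseudoconvex domain in a Stein manifold of complex dimension at least two.
\end{enumerate}
\end{proposition}

We prove this for completeness. For $k\geq2$ the second part is due to Matsumoto \cite{Mat2}, and for $k=1$ one should compare Biquard--Rollin \cite{BR}.

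Degenerations of this type were first seen in explicit families. The anti-self-dual metrics of Pedersen \cite{Ped} and Hitchin \cite{Hit}, which fill left-invariant structures on $S^3$, have ACH limits. Calderbank--Singer \cite{CS} found toric metrics with both kinds of infinity. Matsumoto \cite{Mat1} gave a cohomogeneity-one family on every even-dimensional ball which converges to the complex hyperbolic metric. Without symmetry, Biquard \cite{Biq2} studied the conformal and CR filling problems for self-dual metrics side by side, and Biquard--Herzlich--Rumin \cite{BHR} studied the limit $T\to\infty$ on the boundary. More recently, Li--Liu \cite{LL} constructed circle-invariant Poincar\'e--Einstein metrics with complex hyperbolic cusps. To our knowledge, convergence of fillings was known only in the presence of symmetry, and was open even for the Cheng--Yau metric of a general domain close to the ball.

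\subsection{Outline of the proof}

When $T$ is large, $(Y,\gamma+T^2\theta^2)$ looks at small scales like the Heisenberg group. There is an Einstein metric on the product of $\R$ with this group which is complex hyperbolic at one end and real hyperbolic at the other. It belongs to the family of Page and Pope \cite{PP}. We insert it along every ray of the collar, at distance roughly $\log T$. This gives a conformally compact metric which is nearly Einstein.

The modification takes place over the whole of $Y$, on a region whose volume tends to infinity. So we must invert $L$ uniformly in weighted supremum norms. A blow-up argument, of the kind used by Mazzeo--Pacard \cite{MP}, reduces this to a Liouville theorem on three spaces: the model and the two hyperbolic spaces. The solutions to be excluded need not be in $L^2$, or even bounded.

Here we use the idea of Fine--Krasnov--Singer \cite{FKS}. They describe an Einstein 4-manifold by the connection on $\Lambda^+$, and find that the gauge-fixed Hessian is a square plus a term involving $R_+$ alone. In dimension four our three spaces all have $R_+=-2$. The Hessian then gives $L\geq4$, which forces enough exponential decay to beat the volume growth. In higher dimensions we replace this inequality by a combination of Koiso's formula and Hardy's inequality.

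The model is described in \S\ref{model}, the Liouville theorem and Proposition~\ref{nondeg} are proved in \S\ref{hessian}, and the gluing is carried out in \S\ref{proof}.

\subsection{Remark}

The four-dimensional model is known to be negatively curved \cite{CSa}, so Koiso's formula also gives a lower bound for $L$ there. On the complex hyperbolic plane, however, it gives $2$, whereas the chiral formula gives $4$. Our proof in dimension four needs the second value in order to treat all three spaces at once, for arbitrarily small $\delta$. We do not know if the non-degeneracy hypothesis can be removed from Theorem~\ref{main}, or if an anti-self-dual $g$ is a limit of \emph{anti-self-dual} Poincar\'e--Einstein metrics.

\section{From complex to real hyperbolic geometry}\label{model}

We first record the linear theory that we quote. We then describe the model metric and, in dimension four, its connection on $\Lambda^+$.

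\subsection{Some analytic facts}

Given a positive weight $w$, let $C^j_w$ be the space of symmetric 2-tensors for which
\[
\|h\|_{j}=\sup_x\, w(x)^{-1}\|h\|_{C^{j,1/2}(B_1(x))}
\]
is finite. For a metric which is not Einstein we set $L=\Delta_L+2\lambda$, where $\Delta_L$ is the Lichnerowicz Laplacian. This agrees with the previous definition when $\Ric=-\lambda g$.

\begin{theorem}\label{fredholm}
In each of the following cases, $L\colon C^2_w\to C^0_w$ is Fredholm of index zero, and its kernel is the $L^2$ kernel of $L$.
\begin{enumerate}
\item \emph{(Biquard \cite[Chapter I]{Biq1}.)} The metric is ACH and Einstein, and $w=e^{-\mu r}$ with $0<\mu<2k+2$.
\item \emph{(Lee \cite[Theorem C, Proposition D]{Lee}.)} The metric is conformally compact of class $C^{2,1/2}$, its curvature tends to $-\kappa^2$ at infinity, and $w=\rho^\nu$ with $0<\nu<n$.
\end{enumerate}
\end{theorem}

\subsection{The three model spaces}

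Use coordinates $(r,x,\zeta)\in\R\times\R^{2k}\times\R$. Let $\theta_0=\diff\zeta+\langle Jx,\diff x\rangle$, so that $\diff\theta_0=2\omega$ for the standard symplectic form $\omega$. Consider
\begin{equation}\label{ansatz}
\diff r^2+a(r)^2\theta_0^2+b(r)^2|\diff x|^2
\end{equation}
and put $\alpha=a'/a$, $\beta=b'/b$, $\tau=a/b^2$. Take an orthonormal frame with $e_0=\partial_r$, $e_1=a^{-1}\partial_\zeta$ and the remaining $e_i$ horizontal. The curvature tensor consists of the sectional curvatures
\[
K_{01}=-\alpha'-\alpha^2,\qquad K_{0i}=-\beta'-\beta^2,\qquad K_{1i}=\tau^2-\alpha\beta,
\]
the components $R_{01ij}=2R_{0i1j}=\pm2\tau(\alpha-\beta)\omega_{ij}$, and the horizontal components
\[
R_{ijlm}=-\beta^2(\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl})-\tau^2(2\omega_{ij}\omega_{lm}+\omega_{il}\omega_{jm}-\omega_{im}\omega_{jl}).
\]

Complex hyperbolic space $M_{\mathbb C}$ is the case $a=e^{2r}$, $b=e^r$. Real hyperbolic space $M_\R$ is the case $a=b=e^{\kappa r}$ with $\theta_0$ replaced by $\diff\zeta$, so that $\tau$ is replaced by $0$. To join the two, define
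\[
Z(u)=\frac{\lambda u^n}{(1-u^2)^{k+2}}\int_u^1\frac{(1-s^2)^{k+1}}{s^{n+1}}\,\diff s,
\qquad
\epsilon=\frac{\lambda}{Z}-n-3u^2 .
\]
The function $Z$ is smooth and positive on $[0,1]$, with $Z(0)=\kappa^2$ and $Z(1)=1$. (No logarithm occurs at $u=0$, because the integrand is even.) Let $u\colon\R\to(0,1)$ solve $u'=-\sqrt Z\,u(1-u^2)$, normalised by $1-u^2\sim e^{2r}$ as $r\to-\infty$. Put
\[
a=\frac{\sqrt Z\,(1-u^2)}{u},\qquad b=\frac{\sqrt{1-u^2}}{u}.
\]
We write $M$ for the resulting space \eqref{ansatz}. From now on $a$ and $b$ denote these functions.

\begin{lemma}\label{M}
$M$ is complete and has $\Ric=-\lambda g$. As $r\to-\infty$,
\[
a=e^{2r}(1+O(e^{2r})),\qquad b=e^r(1+O(e^{2r})).
\]
As $r\to+\infty$, the functions $a$, $b$ and $u^{-1}$ are comparable to $e^{\kappa r}$. Moreover $u^2g$ extends smoothly to $u=0$, where it induces $|\diff x|^2+\kappa^2\theta_0^2$.
\end{lemma}

\begin{proof}
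Differentiating the definitions gives
\begin{gather}
\beta=\sqrt Z,\qquad \tau=\beta u,\qquad \alpha=\beta\left(1+u^2+\tfrac12\epsilon\right),\label{abt}\\
Z'=\beta Z\epsilon,\qquad \epsilon'=\beta\left(6u^2(1-u^2)-\lambda Z^{-1}\epsilon\right).\label{eps}
\end{gather}
It follows that
\begin{equation}\label{sec}
K_{01}=-Z\left(1+3u^2-(k-1)\epsilon\right),\qquad K_{0i}=K_{1i}=-Z\left(1+\tfrac12\epsilon\right).
\end{equation}
The Ricci tensor is diagonal. Its entries are $K_{01}+2kK_{0i}$ and $2K_{0i}-(2k-1)\beta^2-3\tau^2$, and both equal $-Z(n+3u^2+\epsilon)=-\lambda$. The other claims can be read off from
\[
u^2g=\frac{\diff u^2}{Z(1-u^2)^2}+Z(1-u^2)^2\theta_0^2+(1-u^2)|\diff x|^2.\qedhere
\]
\end{proof}

\subsection{The connection in dimension four}

We recall the formalism of \cite{FKS}. Let $\Sigma_i$ be an oriented orthogonal frame of $\Lambda^+$, with $|\Sigma_i|^2=2$. The Levi-Civita connection $A$ on $\Lambda^+$ is characterised by $\diff\Sigma_i=\epsilon_{ijl}A^j\wedge\Sigma_l$. The metric is Einstein precisely when the forms $F^i=\diff A^i-\frac12\epsilon_{ijl}A^j\wedge A^l$ are self-dual, and then $F=R_+\Sigma$.

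\begin{lemma}\label{asd}
When $k=1$, each of $M_{\mathbb C}$, $M$ and $M_\R$ has an orientation for which $R_+=-2\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Take the coframe $\diff r$, $a\theta_0$, $b\,\diff x_2$, $b\,\diff x_1$, and call it $e^0,\dots,e^3$. Then $\diff e^1=\alpha e^{01}-2\tau e^{23}$. Let $\Sigma_1=e^{01}+e^{23}$, with $\Sigma_2,\Sigma_3$ given by cyclic permutation. With $p=\beta+\tau$ and $q=\alpha-\tau$, one finds
\[
A^1=-qe^1,\qquad A^2=-pe^2,\qquad A^3=-pe^3 .
\]
The metrics are Einstein, so $F$ is determined by its components tangent to the level sets of $r$. These give
\[
R_+=-\operatorname{diag}\left(p^2-2\tau q,\ pq,\ pq\right).
\]
The claim is now immediate for $M_{\mathbb C}$, where $(\alpha,\beta,\tau)=(2,1,1)$, and for $M_\R$, where $(\alpha,\beta,\tau)=(\sqrt2,\sqrt2,0)$. On $M$ we have
\[
Z=\frac{2(1+3u)}{(1+u)^3},\qquad \epsilon=\frac{6u^2(1-u)}{1+3u}.
\]
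By \eqref{abt}, $pq=2$, $p^2=2(1+3u)/(1+u)$ and $2\tau q=4u/(1+u)$. So $p^2-2\tau q=2$ as well.
\end{proof}

\section{The Hessian and a Liouville theorem}\label{hessian}

Fix $0<\mu\leq\frac12$. Set $\nu=1$ if $k=1$, and $\nu=\frac32$ if $k\geq2$. Define a weight $w$ on each model space by
\[
w=e^{-\mu r}\ \text{on }M_{\mathbb C},\qquad
w=\min\left(e^{-\mu r},e^{-\nu\kappa r}\right)\ \text{on }M,\qquad
w=e^{-\nu\kappa r}\ \text{on }M_\R .
\]
On $M$ the first expression is the relevant one for $r\leq0$ and the second for $r\geq0$. The goal of this section is the following result.

\begin{theorem}\label{liouville}
On each of the three spaces, a solution of $Lh=0$ with $|h|\leq Cw$ vanishes identically.
\end{theorem}

We write $Q(h)=\int|\nabla h|^2-2\langle\Rc h,h\rangle$ for the quadratic form of $L$. We say that $L\geq c$ if $Q(h)\geq c\int|h|^2$ for all compactly supported $h$.

\subsection{The chiral form of the Hessian}

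On an oriented 4-manifold, trace-free symmetric tensors $h$ correspond isometrically to anti-self-dual 2-forms $\sigma$ with values in $\Lambda^+$. The gauge-fixed Hessian of \cite{FKS} is the integral of a square together with $-\langle R_+\sigma,\sigma\rangle$, where $R_+\sigma$ is the anti-self-dual part of the variation of $F$. We use its metric form, for which see also \cite{BR,Art}.

\begin{proposition}\label{chiral}
On an oriented Einstein 4-manifold, every compactly supported trace-free $h$ satisfies
\[
Q(h)=2\int|\diff_A\sigma|^2-\langle R_+\sigma,\sigma\rangle .
\]
In particular, when $k=1$ we have $L\geq4$ on $M_{\mathbb C}$, $M$ and $M_\R$.
\end{proposition}

\begin{proof}
Let $S$ be the scalar curvature, so that $R_\pm=W^\pm+S/12$. On $\Lambda^-\otimes\Lambda^+$ we have $\Rc=W^++W^--S/12$. The curvature of $A$ is self-dual, so it does not enter the Weitzenb\"ock formula for anti-self-dual forms. Since $|\diff_A^*\sigma|=|\diff_A\sigma|$, that formula reads
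\[
2\int|\diff_A\sigma|^2=\int|\nabla\sigma|^2-2\langle W^-\sigma,\sigma\rangle+\frac S3|\sigma|^2 .
\]
Subtracting this from $Q(h)$ leaves $-2\int\langle R_+\sigma,\sigma\rangle$, as claimed. The operator $L$ preserves the splitting into trace and trace-free parts, and on the trace part it is $\nabla^*\nabla+2\lambda$. The last statement now follows from Lemma~\ref{asd}.
\end{proof}

\subsection{Coercivity against volume growth}

Let $B_t$ be the ball of radius $t$ about the origin $o$ of a model space. We say that $f\geq0$ \emph{has growth at most $G$} if $\int_{B_t}f\leq C(1+t)^Ne^{Gt}$ for some $C$ and $N$. The next lemma is a standard argument of Agmon type.

\begin{lemma}\label{agmon}
Suppose that $L\geq c$, that $Lh=0$, and that $|h|^2$ has growth at most $G$, where $0\leq G<2\sqrt c$. Then $h=0$.
\end{lemma}

\begin{proof}
For compactly supported Lipschitz $f$, integration by parts gives $Q(fh)=\int|\diff f|^2|h|^2$. Choose $G/2<s<\sqrt c$ and let $d$ be the distance from $o$. Take $f=(e^{-sd}-\eta)_+$ and let $\eta\to0$. We obtain
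\[
c\int e^{-2sd}|h|^2\leq s^2\int e^{-2sd}|h|^2<\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{slices}
The slice of $B_t$ at height $r$ is empty unless $|r|\leq t$. Its Lebesgue measure in the variables $(x,\zeta)$ is at most
\[
C(1+t)^{2k+2}e^{(k+1)(t-r)}\ \text{ on $M_{\mathbb C}$ and $M$},\qquad C(1+t)^ne^{n\kappa(t-r)/2}\ \text{ on }M_\R .
\]
\end{lemma}

\begin{proof}
A path of length at most $t$ from $o$ to height $r$ never goes below height $-\ell$, where $\ell=(t-r)/2\geq0$. On $M$ and $M_{\mathbb C}$, the coefficients of $\diff x$ and $\theta_0$ along the path are at least $ce^{-\ell}$ and $ce^{-2\ell}$ respectively. So the endpoint has $|x|\leq Cte^\ell$ and $|\zeta|\leq C(t+t^2)e^{2\ell}$. On $M_\R$, both $|x|$ and $|\zeta|$ are at most $te^{\kappa\ell}$.
\end{proof}

The volume density is comparable to $e^{(2k+2)r}$ on $M_{\mathbb C}$ and on $M\cap\{r\leq0\}$. It is comparable to $e^{n\kappa r}$ on $M_\R$ and on $M\cap\{r\geq0\}$. To bound the growth of a power of $w$, we multiply it by this density and by the bound of Lemma~\ref{slices}, and maximise the exponent over $|r|\leq t$. For $w^2$ on $M$ the exponent is
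\[
(k+1)t+(k+1-2\mu)r\quad(r\leq0),\qquad (k+1)(t-r)+(n-2\nu)\kappa r\quad(r\geq0).
\]
So $w^2$ has growth at most
\begin{equation}\label{G}
G_k=\max\left(k+1,\ (n-2\nu)\kappa\right)\quad\text{on }M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{liouville} when $k=1$]
On $M$ we have $G_1=2$. On $M_{\mathbb C}$ the exponent for $w^2$ is $2t+(2-2\mu)r\leq(4-2\mu)t$. On $M_\R$ it is $(3t-r)/\sqrt2\leq2\sqrt2\,t$. All three rates are less than $4$. By Proposition~\ref{chiral}, Lemma~\ref{agmon} applies with $c=4$.
\end{proof}

\subsection{Higher dimensions}

Now let $k\geq2$. On an Einstein manifold, Koiso's formula \cite{Koi} gives
\begin{equation}\label{koiso}
Q(h)\geq\int\lambda|h|^2-\langle\Rc h,h\rangle .
\end{equation}
To use it we need to estimate the curvature of $M$.

\begin{lemma}\label{Rbound}
On $M$ we have $\alpha\geq\beta\geq1$ and $\Rc\leq4$.
\end{lemma}

\begin{proof}
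The function $\epsilon$ is bounded and solves the linear equation \eqref{eps}. Its coefficient $\beta\lambda/Z$ is bounded below by a positive constant, and its source term is positive. Integrating from $r=-\infty$ gives $\epsilon\geq0$, and hence $\lambda/Z\geq n$.

Put $V=u^2(1-u^2)$. Then $V'\geq-2\beta V$, so $D=6V/(n-2)-\epsilon$ satisfies $D'+\beta\lambda Z^{-1}D\geq0$. The same argument gives $D\geq0$. Therefore
\begin{equation}\label{epsbound}
0\leq\epsilon\leq2u^2(1-u^2),\qquad k\epsilon\leq4u^2 .
\end{equation}
In particular $3u^2+\epsilon\leq3$, and so
\begin{equation}\label{Zbound}
1\leq Z=\frac{2k+4}{2k+1+3u^2+\epsilon}\leq\frac{8}{5+3u^2+\epsilon}.
\end{equation}
With \eqref{abt}, this proves $\alpha\geq\beta\geq1$.

Split the tangent space into $P=\langle e_0,e_1\rangle$ and the horizontal space $H$. By \eqref{abt} and \eqref{sec}, the eigenvalues of $\Rc$ are as follows:
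\[
\begin{array}{ll}
-\lambda&\text{on the metric,}\\[2pt]
Z\left(1+3u^2-(k-1)\epsilon\right)&\text{on }S^2_0P,\\[2pt]
Z(1\pm3u^2)&\text{on }S^2_0H,\\[2pt]
Z\left(1+\tfrac12\epsilon\pm3u(u^2+\tfrac12\epsilon)\right)&\text{on }P\otimes H,\\[2pt]
Z(1-3u^2+k\epsilon)&\text{on the trace-free combination of }g|_P\text{ and }g|_H .
\end{array}
\]
Apart from those on $P\otimes H$, all are at most $Z(1+3u^2)$, which is at most $4$ by \eqref{Zbound}. For $P\otimes H$, by \eqref{Zbound} it is enough to check that
\[
u\epsilon\leq(1-u)(1+u+2u^2).
\]
This follows from \eqref{epsbound}, because $2u^3(1+u)\leq1+u+2u^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville} when $k\geq2$]
We start with $M$. By \eqref{koiso} and Lemma~\ref{Rbound}, $L\geq2k$. The level sets of $r$ have mean curvature $\alpha+2k\beta\geq n$. Hardy's inequality then gives $\int|\nabla h|^2\geq\frac14n^2\int|h|^2$, and so also $L\geq\frac14n^2-8$. By \eqref{G} and Lemma~\ref{agmon}, it remains to check that
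\[
\max\left(\tfrac14(k+1)^2,\ \kappa^2(k-1)^2\right)<\max\left(2k,\ (k+\tfrac12)^2-8\right).
\]
For $k=2$ this reads $9/4<4$, and for $k=3$ it reads $40/7<6$. For $k\geq4$ the left-hand side is
\[
(k-1)^2+\frac{3(k-1)^2}{2k+1}\leq(k-1)^2+\frac32(k-2)<\left(k+\tfrac12\right)^2-8 .
\]

On the two symmetric spaces we argue by duality. Both are non-degenerate by \eqref{koiso}, since $\Rc\leq4<\lambda$. Let $H_0$ denote the volume entropy, which is $2k+2$ for $M_{\mathbb C}$ and $n\kappa$ for $M_\R$. By Theorem~\ref{fredholm}, for any smooth compactly supported $f$ we can solve $Lv=f$, with $v$ and $\nabla v$ of size $O(e^{-sd})$ for every $s<H_0$.

By Lemma~\ref{slices}, $w$ has growth at most $H_0-\mu$ on $M_{\mathbb C}$ and at most $H_0-\nu\kappa$ on $M_\R$. So $|h|(|v|+|\nabla v|)$ is integrable, and we may integrate by parts:
\[
\int\langle h,f\rangle=\int\langle Lh,v\rangle=0 .
\]
As $f$ was arbitrary, $h=0$.
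\end{proof}

\subsection{The proof of Proposition~\ref{nondeg}}

Let $h$ lie in the $L^2$ kernel of $L$. The metric is complete with bounded curvature, so $\nabla h\in L^2$ and $Q(h)=0$. The trace of $h$ vanishes, because $L$ is positive on the trace part. In dimension four, Proposition~\ref{chiral} extends to $h$ by approximation. If $R_+<0$ it gives $h=0$, and the case $R_-<0$ follows by reversing the orientation.

Now let $g$ be the Cheng--Yau metric of a domain $\Omega$. That $g$ is ACH follows from its boundary asymptotics \cite{CY}; see also \cite{Biq1,Mat2}. When $k=1$, in the complex orientation $R_+=\operatorname{diag}(-6,0,0)$. Proposition~\ref{chiral} then shows that $\sigma$ is closed and has no component along the K\"ahler form. Equivalently, $h$ corresponds to a form $\phi\in\Omega^{0,1}(T^{1,0}\Omega)$ with
\[
\db\phi=0,\qquad\db^*\phi=0 .
\]
The same holds for every $k$, by Koiso's description of $L$ on a K\"ahler--Einstein manifold \cite[Chapter 12]{Besse}. On $J$-invariant tensors $L$ is the Hodge Laplacian plus $2\lambda$, and on anti-invariant tensors it is a positive multiple of the Dolbeault Laplacian.

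Let $\varrho$ be a smooth defining function of $\Omega$, which is comparable to $e^{-2r}$. By Theorem~\ref{fredholm}, $|\phi|_g$ and $|\nabla\phi|_g$ are $O(\varrho^{k+3/4})$. The metric $g$ is uniformly Euclidean on polydiscs of radius about $\varrho$ in the complex normal direction and $\varrho^{1/2}$ in the complex tangential directions. So in fixed ambient coordinates $\phi$ is $O(\varrho^{5/4})$ and its first derivatives are $O(\varrho^{1/4})$.

Extend $\phi$ by zero to a slightly larger strictly pseudoconvex domain $\Omega'$, which is Stein. The extension is $C^1$, compactly supported and $\db$-closed. By Serre duality and Cartan's Theorem~B, $H^1_c(\Omega',T^{1,0})=0$. Hence $\phi=\db\xi$ for a compactly supported vector field $\xi$, which is $C^{1,1/2}$ by elliptic regularity. On the collar $\Omega'\setminus\overline\Omega$, $\xi$ is holomorphic and vanishes near the outer boundary, so it vanishes there entirely. It follows that $\xi=O(\varrho^{3/2})$ in ambient coordinates, and $|\xi|_g=O(\varrho^{1/2})$.

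The shell $\{t\leq r\leq t+1\}$ has volume $O(\varrho^{-k-1})$, so the integral of $|\xi|_g|\phi|_g$ over it tends to zero. We can therefore integrate by parts to find $\int|\phi|^2=\int\langle\xi,\db^*\phi\rangle=0$. \qed

\section{The proof of the main result}\label{proof}

We now deduce Theorem~\ref{main} from Theorem~\ref{liouville}. Here is the statement once more.

\begin{theorem*}
Let $g$ be a non-degenerate ACH Einstein metric with infinity $(\theta,\gamma)$. For large $T$ there are non-degenerate Poincar\'e--Einstein metrics $g_T$, with conformal infinity $[\gamma+T^2\theta^2]$ and uniformly bounded curvature, which converge smoothly to $g$ on compact sets.
\end{theorem*}

Define $R$ by $T=\kappa e^R$. We may assume that $\delta\leq1$, and we take $\mu=\delta/2$. All constants below are independent of $R$.

\subsection{The approximate solution}

On the collar put
\[
\hat g_R=\diff r^2+a_R^2\theta^2+b_R^2\gamma,\qquad a_R=e^{2R}a(r-R),\quad b_R=e^Rb(r-R).
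\]
Let $\tilde g_R$ equal $g$ for $r\leq R/2$ and $\hat g_R$ for $r\geq R/2+1$. In between, interpolate linearly using a translate of a fixed cut-off function. By Lemma~\ref{M}, $\tilde g_R$ is smoothly conformally compact, with defining function $u(r-R)$ and conformal infinity $[\gamma+T^2\theta^2]$. We use the weight
\[
w_R=\begin{cases}e^{-\mu r}&0\leq r\leq R,\\ e^{-\mu R}e^{-\nu\kappa(r-R)}&r\geq R,\end{cases}
\]
extended by $1$ off the collar. For each fixed $R$ it is comparable to $\rho^\nu$.

\begin{lemma}\label{approx}~
\begin{enumerate}
\item The metrics $\tilde g_R$ have uniformly bounded geometry.
\item Let $R_j\to\infty$ and $x_j\in X$. After passing to a subsequence, the pointed manifolds $(X,\tilde g_{R_j},x_j)$ converge to one of $(X,g)$, $M_{\mathbb C}$, $M$ or $M_\R$. The functions $w_{R_j}/w_{R_j}(x_j)$ converge to a multiple of $e^{-\mu r}$ (on the collar) in the first case, and of the weight $w$ of \S\ref{hessian} in the others.
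\item The error $E=\Ric(\tilde g_R)+\lambda\tilde g_R$ satisfies $\|E\|_0\leq Ce^{-\delta R/4}$ in $C^0_{w_R}$. For fixed $R$, it is $O(\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Around any point of $Y$ there are Darboux coordinates $(x,\zeta)$, of uniform size, in which $\theta=\theta_0$ and $\gamma=|\diff x|^2$ at the origin. The Reeb field is $\partial_\zeta$, so $\gamma$ involves only $\diff x$. Fix a height $r_0\geq0$ and put $a_0=a_R(r_0)$, $b_0=b_R(r_0)$. Note that $a_0\geq cb_0$, and that $b_0\to\infty$ when $r_0$ and $R$ do. In the rescaled coordinates $(b_0x,a_0\zeta)$,
\begin{equation}\label{chart}
\hat g_R=\diff r^2+\frac{a_R^2}{a_0^2}\Big(\diff\zeta+\tau(r_0-R)\langle Jx,\diff x\rangle\Big)^2+\frac{b_R^2}{b_0^2}\Big(|\diff x|^2+O(b_0^{-1})\Big).
\end{equation}
The error term is uniform on bounded sets, with all derivatives. Without it, \eqref{chart} is the metric of $M$ near height $r_0-R$, in rescaled coordinates. The same computation compares $g_c$ with $M_{\mathbb C}$. Moreover, for $r\leq R$ we have $\hat g_R-g_c=O(e^{2(r-R)})$ with all derivatives. This proves the first part.

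It also proves the second. If $x_j$ stays in a compact set, the limit is $(X,g)$. Otherwise we may assume that $r(x_j)\to\infty$, and that $r(x_j)-R_j$ tends to $-\infty$, to a finite limit, or to $+\infty$. The limit is then $M_{\mathbb C}$, $M$ or $M_\R$ respectively, and the weights converge as stated.

We turn to $E$, which vanishes for $r\leq R/2$. Each of the following bounds holds with all derivatives. On the interpolation region, $\tilde g_R-g=O(e^{-\delta R/2})$, so $E$ has this size too. For $R/2+1\leq r\leq R$, \eqref{chart} gives $E=O(e^{-r})$.

For $r\geq R$, write $\hat g_R=\diff r^2+G_r$. The shape operator of the level sets has the eigenvalues $\alpha$ and $\beta$ of the model. It is divergence-free along each level set, because the Reeb flow preserves volume and has geodesic orbits. By the Riccati, Codazzi and Gauss equations, $E$ is therefore tangential, and equal to the difference between $\Ric(G_r)$ and its value in the model. Now
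\[
G_r=b^2\left(e^{2R}\gamma+(a/b)^2e^{4R}\theta^2\right),
\]
with $a$ and $b$ evaluated at $r-R\geq0$, where $a/b$ is bounded above and below. In the coordinates $(e^Rx,e^{2R}\zeta)$, the bracket is within $O(e^{-R})$ of its model value. The Ricci tensor is scale invariant, and so
\[
|E|\leq Ce^{-R}b^{-2}\leq Ce^{-R}e^{-2\kappa(r-R)} .
\]
Since $\mu=\delta/2\leq\frac12$ and $\nu<2$, dividing the three bounds by $w_R$ proves the third part.
\end{proof}

One more adjustment will help with boundary regularity. For fixed $R$, put $\kappa^2\tilde g_R$ in the normal form $\rho^{-2}(\diff\rho^2+\gamma_\rho)$ of \cite{GL}. As $E=O(\rho^2)$, we have $\gamma_\rho=\gamma_0+O(\rho^2)$. If $P_0$ is the Schouten tensor of $\gamma_0$, replacing $\gamma_\rho$ by $\gamma_0-\rho^2P_0$ improves the error to $O(\rho^3)$; this is the first step of the Fefferman--Graham expansion. We make this replacement for $\rho\leq\rho_0$, and cut it off before $\rho=2\rho_0$.

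The change in the metric is $O(\rho^2)$, and $\nu<2$. So we can choose $\rho_0=\rho_0(R)$ so small that the metric changes by at most $e^{-R}$ in $C^5$, and $\|E\|_0$ changes by at most $e^{-R}$. We keep the name $\tilde g_R$. Lemma~\ref{approx} still holds, with bounds in $C^5$ and convergence in $C^4$, and now $E=O(\rho^3)$ with all derivatives.

\subsection{The uniform inverse}

\begin{proposition}\label{inverse}
For all large $R$, the operator $L\colon C^2_{w_R}\to C^0_{w_R}$ of $\tilde g_R$ is invertible, and its inverse is bounded independently of $R$.
\end{proposition}

\begin{proof}
By Theorem~\ref{fredholm} the index is zero, so it is enough to prove that $\|h\|_2\leq C\|Lh\|_0$. Bounded geometry gives the uniform Schauder estimate
\[
\|h\|_2\leq C\left(\|Lh\|_0+\sup|h|/w_R\right).
\]
If the claim fails, there are therefore $R_j\to\infty$ and $h_j$ with
\[
\sup|h_j|/w_{R_j}=1,\qquad \|h_j\|_2\leq C,\qquad \|Lh_j\|_0\to0 .
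\]
Choose $x_j$ with $|h_j(x_j)|\geq\frac12w_{R_j}(x_j)$. By Lemma~\ref{approx}, a subsequence of $h_j/w_{R_j}(x_j)$ converges locally in $C^2$ to a non-zero solution of $Lh=0$ on one of the four limit spaces. It is bounded by the limiting weight.

On the three model spaces this contradicts Theorem~\ref{liouville}. On $(X,g)$, elliptic estimates put $h$ in $C^2_w$ for $w=e^{-\mu r}$. Then $h\in L^2$ by Theorem~\ref{fredholm}, which contradicts the non-degeneracy of $g$.
\end{proof}

\subsection{The Einstein metric}

We work in Bianchi gauge. Let $Bh=-\operatorname{div}h+\frac12\diff\tr h$, computed with $\tilde g_R$, and let $\delta^*$ denote the symmetrised covariant derivative. Consider
\[
\Phi(h)=\Ric(\tilde g_R+h)+\lambda(\tilde g_R+h)+\delta^*_{\tilde g_R+h}Bh=E+\tfrac12Lh+N(h).
\]
The remainder $N$ is at least quadratic. The geometry is uniformly bounded and $w_R\leq1$, so for small $h_1,h_2$ we have
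\[
\|N(h_1)-N(h_2)\|_0\leq C\left(\|h_1\|_2+\|h_2\|_2\right)\|h_1-h_2\|_2 .
\]
By Lemma~\ref{approx} and Proposition~\ref{inverse}, the map $h\mapsto-2L^{-1}(E+N(h))$ is a contraction of a ball of radius $Ce^{-\delta R/4}$ in $C^2_{w_R}$, once $R$ is large. Its fixed point $h$ solves $\Phi(h)=0$, and is smooth by elliptic regularity. Put $g_T=\tilde g_R+h$.

To see that $g_T$ is Einstein, apply its Bianchi operator to the equation $\Phi(h)=0$. This gives
\[
\left(\nabla^*\nabla-\Ric\right)Bh=0,
\]
where the operators are those of $g_T$. As $h$ is small in $C^2$, $\Ric(g_T)$ is negative definite. The 1-form $Bh$ tends to zero at infinity, so it vanishes by the maximum principle. Hence $\Ric(g_T)=-\lambda g_T$.

Next we check the behaviour at infinity, for fixed $R$. By Theorem~\ref{fredholm} and Proposition~\ref{inverse}, $L$ is invertible for every weight $\rho^s$ with $0<s<n$. If $h\in C^2_{\rho^s}$ then $N(h)\in C^0_{\rho^{2s}}$, and we know that $E\in C^0_{\rho^3}$. Starting from $s=\nu\geq1$ and using $Lh=-2E-2N(h)$ at most twice, we obtain $h\in C^2_{\rho^{5/2}}$. So $\rho^2g_T$ extends to a $C^{2,1/2}$ metric on $\overline X$ with the same boundary values as $\rho^2\tilde g_R$. Thus $g_T$ is Poincar\'e--Einstein, with conformal infinity $[\gamma+T^2\theta^2]$. (Since the dimension is even, \cite{CDLS} shows that the compactification is smooth after a diffeomorphism.)

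The operators $L$ of $g_T$ and of $\tilde g_R$ differ by $O(\|h\|_2)$ as maps $C^2_{w_R}\to C^0_{w_R}$. The first is therefore injective too, and $g_T$ is non-degenerate by Theorem~\ref{fredholm}.

Finally, $\|h\|_2\to0$ and $w_R\leq1$, so the curvature of $g_T$ is uniformly bounded. On any compact set, $\tilde g_R=g$ for large $R$, and $h\to0$ there in $C^{2,1/2}$. Interior elliptic estimates for $\Phi(h)=0$ upgrade this to smooth convergence. \qed

\end{document}
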